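\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{proposition}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\LA}{\mathcal{A}_n}
\newcommand{\LB}{\mathcal{B}_n}
\newcommand{\LC}{\mathcal{C}_n}
\newcommand{\LD}{\mathcal{D}_n}
\newcommand{\LO}{\mathcal{O}_n}
\newcommand{\LQ}{\mathcal{Q}_n}
\newcommand{\LR}{\mathcal{R}_n}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hR}{\widehat{R}}

\title{The Le Cam distance between nonparametric additive regression\\
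and Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the Le Cam distance between additive regression with
$n$ observations and $d$ components of H\"older smoothness $\beta$, and the
$d$-dimensional white noise experiment of Jirak, Meister and Rohde. For every
$\beta>0$ and uniformly in $d$, this order is
$\min\{1,\,d\,n^{-(2\beta-1)/(4\beta+2)}\}$. Asymptotic equivalence therefore
holds if and only if $\beta>1/2$ and $d=o(n^{(2\beta-1)/(4\beta+2)})$. The
covariates may be dependent, and their density need not be smooth. The lower
bound rests on a decision problem in which the random fluctuation of the design
can be exploited. When $d\,n^{-(2\beta-1)/(4\beta+2)}$ diverges, the distance
tends to its largest possible value.
\end{abstract}

\noindent\textit{MSC2020:} Primary 62G08; secondary 62B15.\\
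\textit{Keywords:} Additive model, asymptotic equivalence, deficiency,
high-dimensional regression, random design.

\section{Introduction}\label{S1}

In nonparametric additive regression one observes i.i.d.\ pairs $(X_j,Y_j)$ with
\begin{equation}\label{model}
Y_j=g(X_j)+\varepsilon_j,\quad j=1,\dots,n,\qquad
g(x)=\sum_{\ell=1}^d g_\ell(x_\ell).
\end{equation}
The covariates $X_j$ have a known density $p_X$ on $[0,1]^d$. The errors are
independent of the covariates and $N(0,\sigma^2)$-distributed with known
$\sigma>0$. The unknown parameter is $\tilde g=(g_1,\dots,g_d)^\top$, whose
components have smoothness $\beta$. For fixed $d$, each component can be
estimated at the univariate rate \citep{S85}, and even sharp univariate optimality
results carry over \citep{HKM06}. It is natural to ask how far the entire
experiment can be replaced by a Gaussian one on the unit interval, in particular
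when $d=d_n$ grows.

Le Cam theory makes this question precise; see \citet{LCY00}. For two experiments
$\mathcal E=(P_\vartheta)_{\vartheta\in\Theta}$ and
$\mathcal F=(Q_\vartheta)_{\vartheta\in\Theta}$, the deficiency and the Le Cam
distance are
\[
\delta(\mathcal E,\mathcal F)=\inf_{\mathsf K}\sup_{\vartheta\in\Theta}
\TV(\mathsf KP_\vartheta,Q_\vartheta),\qquad
\Delta(\mathcal E,\mathcal F)=\max\{\delta(\mathcal E,\mathcal F),
\delta(\mathcal F,\mathcal E)\}.
\]
Here $\mathsf K$ runs through the Markov kernels and
$\TV(P,Q)=\sup_B|P(B)-Q(B)|$. We speak of equivalence if $\Delta=0$, and of
asymptotic equivalence if $\Delta\to0$ as $n\to\infty$.

For univariate regression, asymptotic equivalence to white noise goes back to
\citet{BL96}, and \citet{BCLZ02} established it for random design and
$\beta>1/2$. The role of the index $1/2$ was clarified by \citet{BZ98}.
\citet{R08} treats uniform random design in fixed dimension over periodic Sobolev
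classes with $\beta>d/2$, and \citet{K25} obtains the analogue on spheres. For
density estimation, where equivalence is due to \citet{N96}, \citet{RSH18} prove
matching bounds on the Le Cam distance. These are of order
$n^{-(2\beta-1)/(4\beta+2)}$ if $1/2<\beta\le1$ and the densities stay away from
zero.

The closest work is that of \citet{JMR26}. They introduce the experiment in which
\begin{equation}\label{wn}
R_n(t)=\int_0^t[\Gamma^{1/2}\tilde g](s)\,ds+\frac{\sigma}{\sqrt n}\,\tilde W(t),
\qquad t\in[0,1],
\end{equation}
is observed, where $\tilde W$ is a $d$-dimensional Wiener process and the operator
$\Gamma$ is determined by the bivariate marginals of $p_X$. Their Theorem~5.7
states that \eqref{model} and \eqref{wn} are asymptotically equivalent if $p_X$ is
bounded above and away from zero, $d_n\lesssim n^\alpha$, and
\begin{equation}\label{old}
\frac{1+\sqrt5}{4}<\beta\le1,\qquad
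0\le\alpha<\frac{4\beta^2-2\beta-1}{16\beta^2+6\beta+1}.
\end{equation}

In this paper we show that, for all $\beta>0$ and all $d\ge1$, the Le Cam
distance between the two experiments has the exact order $\min\{1,r_n\}$, where
\begin{equation}\label{rate}
r_n:=d\,n^{-(2\beta-1)/(4\beta+2)}
\end{equation}
(Theorem~\ref{main}). Thus \eqref{old} is replaced by the necessary and
sufficient condition $r_n\to0$. For Lipschitz components, \eqref{old} requires
$\alpha<1/23$, whereas the true threshold is $d_n=o(n^{1/6})$. Our assumptions on
the design are also weaker. We are not aware of an earlier lower bound of this
order for random design regression, even for $d=1$.

The upper bound is derived in Sections~\ref{S2}--\ref{S4}. We keep the reduction
to a finite-dimensional sufficient statistic from \citet{JMR26}. In place of
their pilot estimators we use a blockwise version of the triangular
transformation of \citet{R08}, which in turn develops an idea of \citet{BCLZ02}.
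Working with blocks removes the need for a Fourier basis or a uniform design.
The lower bound, which is the main novelty, occupies Section~\ref{S5}. As in
\citet{BZ98} and \citet{RSH18}, we compare Bayes risks on a hypercube. Our
decision problem, however, has to detect interactions between pairs of
coefficients. Section~\ref{S6} treats pairwise independent covariates and shows
that the distance tends to one if $r_n\to\infty$. Section~\ref{S7} contains the
deferred proofs.

\section{Regression model and multiscale approximation}\label{S2}

Fix $\beta,C>0$ and put $\beta_0=\lceil\beta\rceil-1$. The parameter space
$\Theta$ consists of all $\tilde g$ whose components are $\beta_0$ times
differentiable on $[0,1]$ and satisfy
\begin{equation}\label{hoelder}
\max_{0\le k\le\beta_0}\|g_\ell^{(k)}\|_\infty\le C,\qquad
|g_\ell^{(\beta_0)}(x)-g_\ell^{(\beta_0)}(y)|\le C|x-y|^{\beta-\beta_0}.
\end{equation}
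For $\beta\le1$ this is the class of \citet{JMR26}. The experiment $\LA$ consists
of the data \eqref{model} with $\tilde g\in\Theta$.

We write $\|\cdot\|_{p_X}$ for the norm of $L_2(p_X)$ and $p_\ell$ for the density
of the $\ell$-th coordinate $X_{1,\ell}$ of $X_1$. A function is called additive
if it has the form $f(x)=\sum_\ell f_\ell(x_\ell)$ with $f_\ell\in L_2([0,1])$. For
a fixed $\rho\in(0,1]$ we assume the following.
\begin{itemize}
\item[(D1)] We have $\rho\le p_\ell\le1/\rho$ on $[0,1]$ for all $\ell$, and every
additive $f$ satisfies
\[
\rho\sum_\ell\var f_\ell(X_{1,\ell})\le\var f(X_1)
\le\rho^{-1}\sum_\ell\var f_\ell(X_{1,\ell}).
\]
\item[(D2)] For every $\ell$, every bounded $u$ and every additive $f$ with
$f_\ell=0$,
\[
|\E\,u(X_{1,\ell})f(X_1)|\le\rho^{-1}\,\E|u(X_{1,\ell})|\cdot\|f\|_{p_X}.
\]
\end{itemize}
The assumption $\rho_0\le p_X\le1/\rho_0$ of \citet{JMR26} implies both conditions
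with $\rho=\rho_0^3$. Indeed, it makes expectations of nonnegative functions, and
hence variances, comparable within a factor $\rho_0$ to those under the uniform
law, whose coordinates are independent. Both conditions also hold if the
coordinates are pairwise independent with $\rho\le p_\ell\le1/\rho$. In this case
$p_X$ itself need not be bounded uniformly in $d$. Condition (D2) is used only for
the lower bounds.

Constants in $\lesssim$, $\gtrsim$, $\asymp$, the constants $c,c_0,c_1,\dots$, and
the meaning of ``large $n$'' depend only on $\beta,C,\sigma,\rho$. In particular,
they do not depend on $d$. The Euclidean norm is $|\cdot|$. For matrices,
$\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{S_q}$ are the spectral, Frobenius and
Schatten norms. We repeatedly use
\begin{equation}\label{shift}
\TV\big(N(a,s^2I),N(a',s^2I)\big)\le|a-a'|/(2s),
\end{equation}
and its analogue for shifted Wiener processes.

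Let $J\ge1$ and $N\ge0$ be integers, to be selected later, and put $K_k=2^kJ$. Let
$V_k$ be the space of additive functions whose components are polynomials of
degree at most $\beta_0$ on each of $K_k$ intervals of equal length. Then
$V_0\subset\dots\subset V_N$. Choose an orthonormal basis $(\psi_i)$ of $V_N$ in
$L_2(p_X)$ whose first $\dim V_k$ elements span $V_k$ for each $k$, and collect
these elements in the vector $\Psi_k$. With $g^{[k]}$ the orthogonal projection of
$g$ onto $V_k$, define
\[
\kappa_k:=\sup_x|\Psi_k(x)|^2,\qquad
a_k:=\sup_{\tilde g\in\Theta}\|g-g^{[k]}\|_{p_X}.
\]
Note that $\dim V_k=\E|\Psi_k(X_1)|^2\le\kappa_k$. The next lemma is proved in
Section~\ref{S7}.

\begin{lem}\label{Lapprox}
We have $\kappa_k\lesssim dK_k$ and $a_k\lesssim\sqrt d\,K_k^{-\beta}$.
\end{lem}

Let $\LB$ be the experiment $\LA$ with $g^{[N]}$ in place of $g$. Applying
\eqref{shift} conditionally on the design, and then Jensen's inequality, we get
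\begin{equation}\label{AB}
\Delta(\LA,\LB)\le\sqrt n\,a_N/(2\sigma).
\end{equation}

\section{Dimension reduction and removal of the covariates}\label{S3}

\paragraph{Sufficiency in $\LB$.}
Write $g^{[N]}=G^\top\Psi_N$ and
$\hM_k=n^{-1}\sum_j\Psi_k(X_j)\Psi_k(X_j)^\top$. By the factorization lemma, the
design $X=(X_1,\dots,X_n)$ and
\[
T_n:=\frac1n\sum_{j=1}^nY_j\Psi_N(X_j)
\]
are jointly sufficient in $\LB$. Given $X$, the law of $T_n$ is
$N(\hM_NG,\sigma^2\hM_N/n)$. Since $\E\hM_k=I$, independence of the $X_j$ gives,
for deterministic vectors $y$,
\begin{equation}\label{second}
\E|(\hM_k-I)y|^2\le\frac1n\,\E\big[|\Psi_k(X_1)|^2(y^\top\Psi_k(X_1))^2\big]
\le\frac{\kappa_k}{n}|y|^2 .
\end{equation}

We use the matrix Chernoff inequality \citep[Theorem~1.1]{T12} in the following
form. If $M$ is a sum of independent positive semi-definite $D\times D$ matrices
of norm at most $L$ and $\E M=I$, then $\P(\|M-I\|>1/2)\le2De^{-1/(10L)}$. As in
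\citet{CDL13}, it follows that the event $\Omega_n:=\{\|\hM_N-I\|\le1/2\}$
satisfies
\begin{equation}\label{chernoff}
\P(\Omega_n^c)\le2\kappa_N\exp\{-n/(10\kappa_N)\}.
\end{equation}

\paragraph{Triangular standardization.}
On $\Omega_n$, put $\hR_0=\hM_0^{1/2}$ and, for $k\ge1$,
\[
\hM_k=\begin{pmatrix}\hM_{k-1}&L_k\\L_k^\top&D_k\end{pmatrix},\quad
S_k:=D_k-L_k^\top\hM_{k-1}^{-1}L_k,\quad
\hR_k:=\begin{pmatrix}\hR_{k-1}&\hR_{k-1}^{-\top}L_k\\0&S_k^{1/2}\end{pmatrix}.
\]
The Schur complements $S_k$ are positive definite, and $\hR_k^\top\hR_k=\hM_k$.
Let $Q=\diag(\hM_0^{-1/2},I)$. Define $T_n^*=Q\hR_N^{-\top}T_n$ on $\Omega_n$ and
$T_n^*=T_n$ otherwise. The experiment $\LC$ of observing $(X,T_n^*)$ is equivalent
to $\LB$. On $\Omega_n$, the conditional law of $T_n^*$ is
$N(Q\hR_NG,\sigma^2Q^2/n)$.

Let $\LD$ be the experiment of observing $\zeta_n\sim N(G,\sigma^2I/n)$.

\begin{proposition}\label{PCD}
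We have
\[
\Delta(\LC,\LD)\le\frac{\kappa_0}{2\sqrt n}
+\frac2\sigma\sum_{k=1}^N\sqrt{\kappa_k}\,a_{k-1}
+2\kappa_N\exp\{-n/(10\kappa_N)\}.
\]
\end{proposition}

\begin{proof}
Adding an independent design $X$ to $\LD$ gives an equivalent experiment. It is
therefore enough to compare the laws of $T_n^*$ and $\zeta_n$ given $X$. We bound
their distance by one on $\Omega_n^c$, and work on $\Omega_n$ from now on.

Since $x-1-\log x\le(x-1)^2$ for $x\ge1/2$, the Kullback--Leibler divergence of
$N(0,I)$ from $N(0,\hM_0^{-1})$ is at most $\|\hM_0-I\|_F^2/2$. By Pinsker's
inequality and \eqref{shift}, the conditional total variation distance is at most
\begin{equation}\label{twoterms}
\frac12\|\hM_0-I\|_F+\frac{\sqrt n}{2\sigma}|(Q\hR_N-I)G|.
\end{equation}
Summing \eqref{second} over the coordinate vectors shows
$\E\|\hM_0-I\|_F^2\le\kappa_0^2/n$.

Decompose $G=G_0+\dots+G_N$, where $G_k$ keeps the coordinates belonging to
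$V_k\ominus V_{k-1}$, with $V_{-1}=\{0\}$. Then $(Q\hR_N-I)G_0=0$. For $k\ge1$ we
have $|G_k|\le a_{k-1}$. Let $y$ be the $k$-th block of $G_k$. The triangular
structure and the bounds $\|Q\|,\|\hR_{k-1}^{-1}\|\le\sqrt2$ give
\[
|(Q\hR_N-I)G_k|\le2|L_ky|+|(S_k^{1/2}-I)y|.
\]
Using $|\sqrt x-1|\le|x-1|$, $\|L_k\|\le1/2$ and $\|\hM_{k-1}^{-1}\|\le2$, we find
\[
|(S_k^{1/2}-I)y|\le|(S_k-I)y|\le|(D_k-I)y|+|L_ky|.
\]
Now $L_ky$ and $(D_k-I)y$ are the two blocks of $(\hM_k-I)(0,y^\top)^\top$. Hence
\eqref{second} yields
\[
\E\,\mathbf 1_{\Omega_n}|(Q\hR_N-I)G_k|\le4\sqrt{\kappa_k/n}\;a_{k-1}.
\]
Sum over $k$, insert the result in \eqref{twoterms}, and add \eqref{chernoff}.
\end{proof}

\section{White noise model}\label{S4}

The operator $\Gamma$ of \citet{JMR26} is the bounded positive semi-definite
operator on $L_2([0,1],\R^d)$ with
\[
\langle\tilde f,\Gamma\tilde f\rangle=\|f\|_{p_X}^2,\qquad
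\tilde f=(f_1,\dots,f_d)^\top,\quad f(x)=\sum_\ell f_\ell(x_\ell).
\]
Its diagonal entries multiply by $p_\ell$. Its off-diagonal entries are the
integral operators whose kernels are the bivariate marginal densities. Let $\LO$
be the experiment of observing the process $R_n$ in \eqref{wn}.

By the definition of $\Gamma$, the map $\iota f:=\Gamma^{1/2}\tilde f$ is a
well-defined linear isometry from the additive functions in $L_2(p_X)$ into
$L_2([0,1],\R^d)$. The drift of $R_n$ is $\iota g$. Replacing it by
$\iota g^{[N]}$ changes the law of $R_n$ by at most $\sqrt n\,a_N/(2\sigma)$ in
total variation. After this change, the Cameron--Martin formula shows that the
vector $(\int_0^1(\iota\psi_i)^\top dR_n)_i\sim N(G,\sigma^2I/n)$ is sufficient.
Therefore
\begin{equation}\label{DO}
\Delta(\LD,\LO)\le\sqrt n\,a_N/(2\sigma).
\end{equation}

\begin{proposition}\label{Pupper}
Under (D1), $\Delta(\LA,\LO)\lesssim\min\{1,r_n\}$.
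\end{proposition}

\begin{proof}
We may assume $r_n<1$, which forces $\beta>1/2$ and $d<n^{(2\beta-1)/(4\beta+2)}$.
Take $J=\lceil n^{1/(2\beta+1)}\rceil$, and let $N\ge0$ be minimal with
\[
K_N\ge K^*:=n^{2/(2\beta+1)}d^{-1/(2\beta)}.
\]
Since $K^*\ge n^{1/(2\beta+1)}\ge J/2$, we have $K_N\le2K^*$. By
Lemma~\ref{Lapprox},
\[
\frac{\kappa_0}{\sqrt n}\lesssim\frac{dJ}{\sqrt n}\lesssim r_n,\qquad
\sum_{k=1}^N\sqrt{\kappa_k}\,a_{k-1}\lesssim dJ^{1/2-\beta}\le r_n,\qquad
\sqrt n\,a_N\lesssim\sqrt{nd}\,(K^*)^{-\beta}=r_n .
\]
Moreover, $\kappa_N\lesssim dK^*\le n^{(2\beta+1)/(4\beta)}$, and this exponent is
less than one. So the right side of \eqref{chernoff} is
$\lesssim n^{-1/2}\le r_n$. Combine \eqref{AB}, Proposition~\ref{PCD} and
\eqref{DO}.
\end{proof}

\section{A separating decision problem}\label{S5}

We place independent random signs on about $dn^{1/(2\beta+1)}$ orthonormal
functions. In the white noise model the signs remain independent under the
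posterior. In the regression model they acquire small correlations, which can be
predicted from the design. We construct a bounded utility which rewards such
predictions, and under which no prediction is of any use in $\LO$.

\subsection{A hypercube of regression functions}

Let $\theta$ be uniformly distributed on $\{-1,1\}^{2m}$. For a vector
$x\in\R^{2m}$, we denote its first and last $m$ coordinates by $x'$ and $x''$. The
next two lemmas are proved in Section~\ref{S7}.

\begin{lem}\label{Lcube}
Let $b$ be either a constant in $(0,1]$ or $\log n$. For all $n$ beyond a
threshold which may also depend on this choice, there exist an integer $m\ge1$ and
a vector $\Psi$ of $2m$ additive functions, orthonormal in $L_2(p_X)$, with the
following properties. The implied constants do not depend on $b$.
\begin{itemize}
\item[(i)] The ratio $r:=m/\sqrt n$ satisfies $\min\{b,r_n\}\lesssim r\le b$.
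\item[(ii)] $\sup_x|\Psi(x)|^2\lesssim m$ and
$\E|\Psi'(X_1)|^2|\Psi''(X_1)|^2\ge m^2/4$.
\item[(iii)] With probability at least $1-1/n$, the components of
$g_\theta:=\sigma n^{-1/2}\theta^\top\Psi$ satisfy \eqref{hoelder}.
\end{itemize}
\end{lem}

Put $\hM=n^{-1}\sum_j\Psi(X_j)\Psi(X_j)^\top$ and $H=\hM-I$, and let $H_{12}$ be
the upper right $m\times m$ block of $H$.

\begin{lem}\label{Lmom}
We have $\E\|H\|_F^2\lesssim r^2$, $\E\tr H^4\lesssim m^3/n^2$ and
$\E\|H_{12}\|_{S_1}\gtrsim\sqrt m\,r$.
\end{lem}

From now on the regression function is $g_\theta$. Both models are well defined
even on the exceptional event in (iii).

In $\LO$, the rescaled scores of $R_n$ along the entries of $\iota\Psi$ form a
sufficient statistic
\[
Z=\theta+\xi,\qquad\xi\sim N(0,I_{2m})\text{ independent of }\theta.
\]
As $|\theta|$ is constant, the $\theta_i$ are independent under the posterior, with
means $\tanh Z_i$. We apply $\tanh$ to vectors coordinatewise and put
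$\bar q:=\E(\theta_1-\tanh Z_1)^2>0$.

In $\LA$, the statistic $\sigma^{-1}n^{-1/2}\sum_jY_j\Psi(X_j)$ has the conditional
law $N(\hM\theta,\hM)$. Multiplying by the pseudo-inverse of $\hM^{1/2}$ and adding
independent standard Gaussian noise on the kernel of $\hM$, we obtain
\begin{equation}\label{Zhat}
\widehat Z=\hM^{1/2}\theta+\xi=Z+F\theta,\qquad F:=\hM^{1/2}-I,
\end{equation}
where $X,\theta,\xi$ are independent and again $Z=\theta+\xi$. We shall use
\begin{equation}\label{F}
2F=H-F^2,\qquad F^2\preceq H^2,\qquad F^4\preceq H^4 .
\end{equation}
Let $O=O(X)$ be the partial isometry in the polar decomposition of $H_{12}$. Thus
$\|O\|\le1$ and $\tr(O^\top H_{12})=\|H_{12}\|_{S_1}$.

\subsection{The utility function}

An action is a pair $(\mu,A)$ with $\mu\in[-1,1]^{2m}$ and $A\in\R^{m\times m}$,
$\|A\|\le1$. Given $\theta$ and the action, draw independent $B_i\in\{0,1\}$ with
\[
\P(B_i=1\mid\theta)=\tfrac34-\tfrac18(\theta_i-\mu_i)^2\in[\tfrac14,\tfrac34].
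\]
This is a binarized quadratic score in the sense of \citet{HO13}. If $\theta_i$ has
mean $\nu_i$, then
\begin{equation}\label{proper}
\P(B_i=1)=\tfrac34-\tfrac18(1-\nu_i^2)-\tfrac18(\mu_i-\nu_i)^2 .
\end{equation}
In that case the conditional mean of $\theta_i$ given $B_i$ is $\tau_i(\nu_i)$,
where
\[
\tau_i(x):=\frac{(1+x)l_+-(1-x)l_-}{(1+x)l_++(1-x)l_-}
\]
and $l_\pm\in[1/4,3/4]$ is the probability of the observed value of $B_i$ under
$\theta_i=\pm1$. The function $\tau_i$ depends only on $(\mu_i,B_i)$, and on
$[-1,1]$
\begin{equation}\label{lip}
0\le\frac{d\tau_i}{dx}=\frac{4l_+l_-}{\{(1+x)l_++(1-x)l_-\}^2}\le3 .
\end{equation}

Let $t\in(0,1/4]$ be a constant to be selected later, and put $\lambda=t/\sqrt m$.
Define
\[
e_i:=\theta_i-\tau_i(\mu_i),\qquad
S:=\frac1{\sqrt m}\sum_{i=1}^{2m}\Big(B_i-\frac34+\frac{\bar q}8\Big),\qquad
\Pi:=\operatorname{Im}\prod_{i=1}^m\big(1+\mathrm i\lambda\,e'_i(Ae'')_i\big).
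\]
The complex Riesz product is a classical device; compare \citet{M74}. Here it
serves as a bounded substitute for $\lambda e'^\top Ae''$. Indeed, $|e_i|\le2$
implies $|\Pi|\le\exp(8t^2)\le2$. With $w(x)=1/(1+x^2)$ and $\eta=10^{-6}$, the
utility is
\[
U(\theta,\mu,A):=\E_B\big[\arctan S-\eta\,w(S)\,\Pi\big],
\]
where $\E_B$ averages over the $B_i$. We have $|U|\le2$. Put
$U_0:=\E\,U(\theta,\tanh Z,0)$.

\subsection{Optimal utility in the white noise model}

\begin{proposition}\label{Pwn}
Suppose that the $\theta_i\in\{-1,1\}$ are independent with means $\nu_i$. Then every
fixed action satisfies
\[
\E\,U(\theta,\mu,A)\le\E\,U(\theta,\nu,0),
\]
with equality if $\mu=\nu$. Consequently, no randomized rule based on $R_n$ has
expected utility greater than $U_0$.
\end{proposition}

\begin{proof}
Put $u=|\mu-\nu|^2/\sqrt m$ and $\bar s=\E S$. We compare the possible profit from
$\Pi$ with the loss in $\arctan S$. Both estimates use
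\begin{equation}\label{peetre}
w(x+y)\ge\tfrac12w(x)w(y),\qquad x,y\in\R .
\end{equation}

\emph{The profit.} For real $x_i$ with $s:=\sum x_i^2\le1$,
\begin{equation}\label{riesz}
\Big|\operatorname{Im}\prod(1+\mathrm ix_i)-\sum x_i\Big|
\le2s+\Big(\sum x_i\Big)^2 .
\end{equation}
To see this, note that the modulus of the product lies in $[1,1+s]$, that its
argument $\sum\arctan x_i$ differs from $\sum x_i$ by at most $s$, and that
$|\sin x-x|\le x^2$.

Given $B$, the $e_i$ are independent, with variances at most one and means
$y_i=\tau_i(\nu_i)-\tau_i(\mu_i)$. We have $|y_i|\le2$, and $|y|^2\le9u\sqrt m$ by
\eqref{lip}. Since the product is affine in each $e_i'$,
\[
\E[\Pi\mid B,e'']=\operatorname{Im}\prod(1+\mathrm ix_i),\qquad
x_i=\lambda y'_i(Ae'')_i,\qquad\sum x_i^2\le16t^2\le1 .
\]
From $\|A\|\le1$ we obtain $|\E[\sum x_i\mid B]|\le\lambda|y|^2$. Likewise, both
$\E[(\sum x_i)^2\mid B]$ and $\E[\sum x_i^2\mid B]$ are at most
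$\lambda^2(|y|^4+|y|^2)$. By \eqref{riesz},
$|\E[\Pi\mid B]|\le9u+3(81u^2+9u)$. As also $|\Pi|\le2$, it follows that
$|\E[\Pi\mid B]|\le279\min\{1,u\}$.

By \eqref{peetre} and $\var S\le1/2$, we have
$\E w(S)\le2w(\bar s)(1+\var S)\le3w(\bar s)$. Hence
\begin{equation}\label{profit}
|\E\,w(S)\Pi|\le837\,w(\bar s)\min\{1,u\}.
\end{equation}

\emph{The loss.} Let $B_i^*$ and $S^*$ be the variables belonging to the choice
$\mu=\nu$. By \eqref{proper}, we can couple them with the $B_i$ so that the pairs
$(B_i,B_i^*)$ are independent, $B_i^*\ge B_i$, and the event
$E_i=\{B_i^*>B_i\}$ has probability $(\mu_i-\nu_i)^2/8$. Put
$D=S^*-S=m^{-1/2}\sum_i\mathbf 1_{E_i}$. By \eqref{peetre},
\[
\arctan S^*-\arctan S\ge\int_0^{\min\{1,D\}}w(S+x)\,dx
\ge\frac{w(S)}4\,\frac D{1+D}
\ge\frac{w(\bar s)}8\,\frac{D}{\{1+(S-\bar s)^2\}(1+D)} .
\]
Conditioning on $E_i$ affects only the $i$-th pair. Therefore
\[
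\E[1+(S-\bar s)^2\mid E_i]\le5/2,\qquad\E[1+D\mid E_i]\le2+u/8 .
\]
Expand the numerator $D$ as a sum of indicators, and apply Jensen's inequality to
the convex function $(x,y)\mapsto1/(xy)$ on $(0,\infty)^2$. This gives
\begin{equation}\label{loss}
\E\arctan S^*-\E\arctan S
\ge\frac{w(\bar s)}8\cdot\frac{u/8}{\frac52(2+u/8)}
\ge\frac{w(\bar s)}{340}\min\{1,u\}.
\end{equation}

Since $837\eta<1/340$ and $\E\,U(\theta,\nu,0)=\E\arctan S^*$, the inequality follows
from \eqref{profit} and \eqref{loss}. If $\mu=\nu$, then $u=0$, and \eqref{profit}
gives equality. For the last assertion, apply the inequality conditionally on
$R_n$ and on the randomization of the rule.
\end{proof}

\subsection{A better rule in the regression model}

\begin{proposition}\label{Preg}
For a suitable constant $t$, there are $c_1,c_2>0$, independent of $b$, such that
\[
\E\,U(\theta,\tanh\widehat Z,O)\ge U_0+c_1r-c_2r^2 .
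\]
\end{proposition}

\begin{proof}
\emph{Linearization.} Let $f$ be measurable with $|f|\le2$, and let $z\in\R^{2m}$.
The function $s\mapsto\E f(\xi+sz)$ has derivative $\E[f(\xi)\xi^\top z]$ at zero.
Its second derivative is $\E[f(\xi+sz)\{(\xi^\top z)^2-|z|^2\}]$, which is at most
$4|z|^2$ in modulus. We apply Taylor's formula conditionally on $(X,\theta)$ with
$z=F\theta$. By \eqref{F} and Lemma~\ref{Lmom}, both $\E|F\theta|^2$ and
$\E|\xi^\top F^2\theta|$ are at most $\E\|F\|_F^2\lesssim r^2$. So \eqref{Zhat} gives
\[
\Big|\E\,U(\theta,\tanh\widehat Z,O)-\E\,U(\theta,\tanh Z,O)
-\tfrac12\E\big[U(\theta,\tanh Z,O)\,\xi^\top H\theta\big]\Big|\lesssim r^2 .
\]
As $X$ is independent of $(\theta,Z)$, the equality case of Proposition~\ref{Pwn}
shows that $\E\,U(\theta,\tanh Z,O)=U_0$.

In the rest of the proof, $B,S,e,\Pi$ refer to the action $(\tanh Z,O)$. Then
$(\theta,Z,B)$ is independent of $X$, and $\E H=0$. Hence
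$\E[\arctan(S)\,\xi^\top H\theta]=0$, and
\begin{equation}\label{lin}
\E\,U(\theta,\tanh\widehat Z,O)
\ge U_0-\frac\eta2\,\E\big[w(S)\,\Pi\,\xi^\top H\theta\big]-c_2r^2 .
\end{equation}

\emph{The leading term of $\Pi$.} Given $(X,Z,B)$, the $e_i$ are independent and
centered, with variances $v_i\in(0,1]$ which depend only on $(Z_i,B_i)$. Since
$\xi=Z-\theta$, the variable $\xi^\top H\theta$ then equals $-e^\top He$ plus an
affine function of $e$. Thus, for $i,j\le m$,
\[
\E\big[e_i'e_j''\,\xi^\top H\theta\mid X,Z,B\big]=-2(H_{12})_{ij}\,v_iv_{m+j}.
\]
The pairs $(Z_i,B_i)$ are i.i.d.\ and independent of $X$. With
$\gamma:=\E[w(S)v_1v_2]$ we conclude that
\begin{equation}\label{lead}
\E\big[w(S)\,\lambda e'^\top Oe''\,\xi^\top H\theta\big]
=-2\lambda\gamma\,\E\|H_{12}\|_{S_1}.
\end{equation}
Here $\E S=0$ and $\E S^2\le1/2$. By the Cauchy--Schwarz inequality,
$\gamma\ge\frac23(\E\sqrt{v_1})^4$, which is a positive absolute constant.

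\emph{The remainder.} Condition on $(X,Z,B,e'')$ and expand the product that defines
$\Pi$. Distinct monomials in $e'$ are orthogonal. With
$s=\lambda^2\sum_{i\le m}v_i(Oe'')_i^2\le4t^2$, we obtain
\[
\E\big[(\Pi-\lambda e'^\top Oe'')^2\mid X,Z,B,e''\big]\le\exp(s)-1-s\le16t^4 .
\]
Moreover, $\E(\xi^\top H\theta)^2=\E\|H\|_F^2\lesssim r^2$. By the Cauchy--Schwarz
inequality, \eqref{lead} and Lemma~\ref{Lmom},
\[
-\E\big[w(S)\,\Pi\,\xi^\top H\theta\big]\ge(c_3t-c_4t^2)\,r,
\]
where $c_3,c_4>0$ do not depend on $t$. Take $t=\min\{1/4,c_3/(2c_4)\}$ and use
\eqref{lin}.
\end{proof}

\paragraph{Conclusion.}
Choose $b=\min\{1,c_1/(2c_2)\}$ in Lemma~\ref{Lcube}. The rule in
Proposition~\ref{Preg} then has expected utility at least $U_0+c_1r/2$. Let
$\mathsf K$ be any Markov kernel from $\LO$ to $\LA$, with total variation error at
most $\delta$ on $\Theta$. By Lemma~\ref{Lcube}(iii), the joint law of $\theta$ and
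the simulated data is within $\delta+1/n$ of the joint law of $\theta$ and true
regression data. Applying our rule to the simulated data gives a randomized rule
based on $R_n$. Since $|U|\le2$, Proposition~\ref{Pwn} implies
\[
U_0\ge U_0+c_1r/2-4(\delta+1/n).
\]
As $r\ge n^{-1/2}$, we obtain $\delta\gtrsim r\gtrsim\min\{1,r_n\}$ for large $n$.
Together with Proposition~\ref{Pupper}, this proves our main result.

\begin{theo}\label{main}
Let $\beta,C,\sigma>0$ and $\rho\in(0,1]$. There are positive constants
$c_*,c^*,n_0$, depending only on these four numbers, with the following property.
For all $n\ge n_0$, all $d\ge1$ and every design density satisfying (D1) and (D2),
\[
c_*\min\{1,r_n\}\le\delta(\LO,\LA)\le\Delta(\LA,\LO)\le c^*\min\{1,r_n\},
\qquad r_n=d\,n^{-(2\beta-1)/(4\beta+2)} .
\]
In particular, $\LA$ and $\LO$ are asymptotically equivalent if and only if
\[
\beta>\frac12\qquad\text{and}\qquad d_n=o\big(n^{(2\beta-1)/(4\beta+2)}\big).
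\]
\end{theo}

The rate has a simple interpretation. The effective number of parameters is
$dn^{1/(2\beta+1)}$, and $r_n$ is this number divided by $\sqrt n$. No amount of
smoothness allows $d_n\asymp\sqrt n$. The lower bound concerns the simulation of
regression data, including the covariates, from white noise. For the opposite
deficiency $\delta(\LA,\LO)$ the theorem gives only an upper bound, and we do not
determine its order.

\section{Special cases and extensions}\label{S6}

\subsection{Pairwise independent components of the covariates}

Suppose that the coordinates of $X_1$ are pairwise independent, with
$\rho\le p_\ell\le1/\rho$. Put $g_0=\E g(X_1)$ and
$g_\ell^*=g_\ell-\E g_\ell(X_{1,\ell})$. \citet{JMR26} consider two further
experiments, each consisting of $d+1$ independent parts. In both, one part is a
$N(g_0,\sigma^2/n)$ variable. In $\LQ$ the other parts are univariate white noise
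observations with drifts $p_\ell^{1/2}g_\ell^*$ and noise level $\sigma/\sqrt n$.
In $\LR$ they are univariate regression samples of size $n$, with design densities
$p_\ell$, regression functions $g_\ell^*$ and error variance $\sigma^2$. Their
Theorem~6.1 and Corollary~6.2 assume \eqref{old}, and the latter also assumes that
$d$ is bounded. Both results extend as follows.

\begin{cor}
For large $n$, we have $\Delta(\LA,\LQ)\asymp\min\{1,r_n\}$ and
$\Delta(\LA,\LR)\lesssim\min\{1,r_n\}$.
\end{cor}

\begin{proof}
Pairwise independence gives $\|g\|_{p_X}^2=g_0^2+\sum_\ell\int(g_\ell^*)^2p_\ell$
for all additive $g$. So $\LO$ and $\LQ$ are Gaussian shift experiments whose means
correspond under a linear isometry, and they are equivalent. The first claim now
follows from Theorem~\ref{main}. Next, apply Proposition~\ref{Pupper} with $d=1$
and radius $2C$ to each $g_\ell^*$. Taking products of the resulting kernels gives
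$\Delta(\LQ,\LR)\lesssim d\,n^{-(2\beta-1)/(4\beta+2)}$.
\end{proof}

\subsection{Complete separation beyond the threshold}

\begin{theo}
Under (D1) and (D2), $r_n\to\infty$ implies $\delta(\LO,\LA)\to1$.
\end{theo}

\begin{proof}
Use Lemma~\ref{Lcube} with $b=\log n$, so that $r\to\infty$ and $r\le\log n$. For an
action $(\mu,A)$ define
\[
T:=(\theta-\mu)^\top L(\theta-\mu),\qquad
L:=\begin{pmatrix}I&A/2\\A^\top/2&I\end{pmatrix},\qquad
\tfrac12I\preceq L\preceq\tfrac32I .
\]
In this proof, put $e=\theta-\tanh Z$ and $q_i=1-\tanh^2Z_i$. The $e_i$ are i.i.d.
Given $Z$ they are independent and centered, with variances $q_i$, and
$\E q_i=\bar q$.

Consider any randomized rule in $\LO$, and let $h=\tanh Z-\mu$. Then
\[
T=e^\top Le+2e^\top Lh+h^\top Lh\ge e^\top Le-\frac{(e^\top Lh)^2}{h^\top Lh},
\qquad 0/0:=0 .
\]
Conditioning on the data and the action shows that the last fraction has
expectation at most $3/2$, and that $\E(e'^\top Ae'')^2\le m$. Hence
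\begin{equation}\label{Twn}
e^\top Le=2m\bar q+O_P(\sqrt m),\qquad T\ge2m\bar q-O_P(\sqrt m),
\end{equation}
uniformly over all rules.

In $\LA$, use the action $(\tanh\widehat Z,O)$. The first relation in \eqref{Twn}
still holds, because $O$ is independent of $e$. Put $z=F\theta$ and
$Q=\diag(q_i)$. Then $\tanh\widehat Z-\tanh Z=Qz+y$ with $|y_i|\le z_i^2$ and
$|Qz+y|\le|z|$. By \eqref{F},
\[
T=e^\top Le-e^\top LQH\theta+e^\top LQF^2\theta-2e^\top Ly+(Qz+y)^\top L(Qz+y).
\]
Lemma~\ref{Lmom} gives $|z|^2=O_P(r^2)$ and $|F^2\theta|=O_P(m^{3/2}/n)$.
Hoeffding's inequality, applied given $X$, gives
$\max_i|(Le)_i|=O_P(\sqrt{\log m})$. So the last three terms are
$O_P(r^2\sqrt{\log m})=o_P(\sqrt m)$.

We treat $e^\top LQH\theta$ by three variance bounds.
\begin{itemize}
\item Given $(X,Z)$, write $\theta=\tanh Z+e$. The conditional mean of
$e^\top LQH\theta$ is $\sum_{i,j}L_{ij}H_{ij}q_iq_j$. Its conditional variance is
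$\lesssim|H\tanh Z|^2+\|H\|_F^2$, which has expectation $\lesssim r^2$.
\item Given $X$, the sum $\sum_{i,j}L_{ij}H_{ij}q_iq_j$ has mean
$\bar q^2\|H_{12}\|_{S_1}+\E(q_1^2)\tr H$. By the Efron--Stein inequality, its
variance is $\lesssim\sum_i(\sum_j|L_{ij}H_{ij}|)^2\lesssim\|H\|_F^2$.
\item Replacing one $X_j$ changes $\|H_{12}\|_{S_1}$ and $\tr H$ by $\lesssim m/n$.
By the same inequality, both have variance $\lesssim r^2$. Also, $\E\tr H=0$.
\end{itemize}
Altogether,
\[
T=2m\bar q-\bar q^2\,\E\|H_{12}\|_{S_1}+O_P(\sqrt m).
\]
By Lemma~\ref{Lmom} and \eqref{Twn}, for a small constant $c>0$, the event
$\{T\le2m\bar q-c\sqrt m\,r\}$ has probability tending to one for this rule in
$\LA$. Its probability tends to zero uniformly over all rules in $\LO$. Apply the
rule to simulated data, as in the proof of Theorem~\ref{main}, to conclude.
\end{proof}

\section{Proofs of the side results}\label{S7}

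\begin{proof}[Proof of Lemma~\ref{Lapprox}]
Write $f\in V_k$ as $f=f_0+\sum_\ell f_\ell$, with $f_0$ constant and
$\E f_\ell(X_{1,\ell})=0$. Expansion in Legendre polynomials on each interval gives
\[
\|f_\ell\|_\infty^2\le\lceil\beta\rceil^2K_k\int_0^1f_\ell^2
\le\lceil\beta\rceil^2K_k\,\rho^{-1}\var f_\ell(X_{1,\ell}).
\]
By (D1),
\[
f(x)^2\le2f_0^2+2d\sum_\ell\|f_\ell\|_\infty^2
\le2\lceil\beta\rceil^2\rho^{-2}dK_k\|f\|_{p_X}^2 .
\]
The bound on $\kappa_k$ follows, since $|\Psi_k(x)|^2$ is the supremum of $f(x)^2$
over the unit ball of $V_k$.

Piecewise Taylor polynomials $f_\ell$ satisfy
$\|g_\ell-f_\ell\|_\infty\le CK_k^{-\beta}$. As $V_k$ contains the constants, (D1)
gives
\[
\|g-g^{[k]}\|_{p_X}^2\le\var\sum_\ell(g_\ell-f_\ell)(X_{1,\ell})
\le\rho^{-1}dC^2K_k^{-2\beta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lcube}]
With a small constant $c_0>0$, put
\[
J=\big\lfloor\min\{c_0n^{1/(2\beta+1)},b\sqrt n\}\big\rfloor,\qquad
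d_0=\min\{d,\lfloor b\sqrt n/J\rfloor\},\qquad m=d_0J .
\]
Then $J$ grows at least like a power of $n$, and
$\min\{dJ,b\sqrt n/2\}\le m\le b\sqrt n$. Since $dn^{1/(2\beta+1)}=r_n\sqrt n$, this
proves (i).

Fix a nonzero smooth $h\ge0$ with compact support in $(0,1)$, and put
$h_j(x)=h(4Jx-j+1)$ for $j\le4J$. For $\ell\le d_0$ and $k\le2J$, let $u_{\ell,k}$
be the function
\[
x\mapsto\frac{h_{2k-1}(x_\ell)}{\E h_{2k-1}(X_{1,\ell})}
-\frac{h_{2k}(x_\ell)}{\E h_{2k}(X_{1,\ell})},
\]
normalized in $L_2(p_X)$. It is centered, its two coefficients have modulus
$\asymp\sqrt J$, and $\E|u_{\ell,k}(X_1)|\lesssim J^{-1/2}$. For fixed $\ell$, these
functions have disjoint supports.

Define $\Phi$ by letting $\Phi'$ and $\Phi''$ have the entries
\[
(u_{\ell,2k-1}+u_{\ell,2k})/\sqrt2\quad\text{and}\quad
(u_{\ell,2k-1}-u_{\ell,2k})/\sqrt2,\qquad\ell\le d_0,\ k\le J,
\]
respectively. The entries belonging to the same $\ell$ are orthonormal. Pointwise,
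we have $|\Phi'|=|\Phi''|$ and $|\Phi|^2\lesssim m$.

By (D1), the Gram matrix $M$ of $\Phi$ satisfies
$\rho I\preceq M\preceq\rho^{-1}I$. Suppose that $\Phi_i$ belongs to the coordinate
$\ell$. The $i$-th row of $M-I$ is supported on indices belonging to other
coordinates. For a unit vector $y$ supported on these indices, (D2) gives
\[
|((M-I)y)_i|=|\E\,\Phi_i(X_1)\,y^\top\Phi(X_1)|\lesssim J^{-1/2}.
\]
Thus each row of $M-I$ has norm $\lesssim J^{-1/2}$. The same holds for
$P:=M^{-1/2}-I$, because $P^2\preceq\rho^{-1}(M-I)^2$.

Set $\Psi=M^{-1/2}\Phi$. Its entries are orthonormal, and
$|\Psi|^2\le|\Phi|^2/\rho\lesssim m$. Evaluating all functions at $X_1$, we have
\[
\E(|\Psi'|-|\Psi''|)^2\le2\,\E|\Psi-\Phi|^2=2\tr(PMP)\lesssim m/J .
\]
Hence $2\,\E|\Psi'||\Psi''|=2m-\E(|\Psi'|-|\Psi''|)^2\ge m$ for large $n$. Jensen's
inequality completes (ii).

Finally, $g_\theta=\sigma n^{-1/2}(\theta+P\theta)^\top\Phi$. By Hoeffding's
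inequality,
\[
\P\big(\max_i|(P\theta)_i|>1\big)\le4m\exp(-cJ)\le1/n
\]
for large $n$. Outside this event, each component of $g_\theta$ is a combination of
the disjointly supported $h_j$, with coefficients of modulus $\lesssim\sqrt{J/n}$.
Its derivative of order $k\le\beta_0+1$ is therefore bounded by a constant times
$J^{k+1/2}/\sqrt n$. Using $\min\{1,J|x-y|\}\le(J|x-y|)^{\beta-\beta_0}$, we see
that \eqref{hoelder} holds with a radius
$\lesssim J^{\beta+1/2}/\sqrt n\le c_0^{\beta+1/2}$. This radius is at most $C$ if
$c_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lmom}]
Put $\kappa=\sup_x|\Psi(x)|^2\lesssim m$ and write $H=n^{-1}\sum_j\Xi_j$, where
$\Xi_j=\Psi(X_j)\Psi(X_j)^\top-I$. These matrices are i.i.d.\ and centered, with
$\|\Xi_j\|\le\kappa$ and $\E\Xi_j^2\preceq\kappa I$. Thus
$\E\|H\|_F^2\le2m\kappa/n\lesssim r^2$.

In the expansion of $\E\tr H^4$, only terms in which no index occurs exactly once
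contribute. Using $\tr(\Xi_1\Xi_2\Xi_1\Xi_2)\le\tr(\Xi_1^2\Xi_2^2)$ and $m\le n$, we
get
\[
\E\tr H^4\le n^{-3}\,\E\tr\Xi_1^4+3n^{-2}\tr\big((\E\Xi_1^2)^2\big)
\le2m\Big(\frac{\kappa^3}{n^3}+\frac{3\kappa^2}{n^2}\Big)\lesssim\frac{m^3}{n^2}.
\]

By Lemma~\ref{Lcube}(ii),
\[
\E\|H_{12}\|_F^2=\frac1n\,\E|\Psi'(X_1)|^2|\Psi''(X_1)|^2\ge\frac{m^2}{4n}.
\]
Also, $\|H_{12}\|_{S_4}^4\le\tr H^4$. H\"older's inequality, applied to the singular
values and the expectation together, now yields
\[
\E\|H_{12}\|_{S_1}\ge\frac{(\E\|H_{12}\|_F^2)^{3/2}}{(\E\|H_{12}\|_{S_4}^4)^{1/2}}
\gtrsim\frac{m^{3/2}}{\sqrt n}=\sqrt m\,r .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Brown et al.(2002)]{BCLZ02}
Brown, L.~D., Cai, T.~T., Low, M.~G. and Zhang, C.-H. (2002). Asymptotic
equivalence theory for nonparametric regression with random design.
\textit{Ann. Statist.} \textbf{30}, 688--707.

\bibitem[Brown and Low(1996)]{BL96}
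Brown, L.~D. and Low, M.~G. (1996). Asymptotic equivalence of nonparametric
regression and white noise. \textit{Ann. Statist.} \textbf{24}, 2384--2398.

\bibitem[Brown and Zhang(1998)]{BZ98}
Brown, L.~D. and Zhang, C.-H. (1998). Asymptotic nonequivalence of nonparametric
experiments when the smoothness index is 1/2. \textit{Ann. Statist.} \textbf{26},
279--287.

\bibitem[Cohen et al.(2013)]{CDL13}
Cohen, A., Davenport, M.~A. and Leviatan, D. (2013). On the stability and accuracy
of least squares approximations. \textit{Found. Comput. Math.} \textbf{13},
819--834.

\bibitem[Horowitz et al.(2006)]{HKM06}
Horowitz, J., Klemel\"a, J. and Mammen, E. (2006). Optimal estimation in additive
regression models. \textit{Bernoulli} \textbf{12}, 271--298.

\bibitem[Hossain and Okui(2013)]{HO13}
Hossain, T. and Okui, R. (2013). The binarized scoring rule.
\textit{Rev. Econ. Stud.} \textbf{80}, 984--1001.

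\bibitem[Jirak et al.(2026)]{JMR26}
Jirak, M., Meister, A. and Rohde, A. (2026). Asymptotic equivalence for
nonparametric additive regression. arXiv:2602.10274.

\bibitem[Kroll(2025)]{K25}
Kroll, M. (2025). Asymptotic equivalence of non-parametric regression with
spherical regressors and Gaussian white noise. arXiv:2508.21656.

\bibitem[Le Cam and Yang(2000)]{LCY00}
Le Cam, L. and Yang, G.~L. (2000). \textit{Asymptotics in Statistics: Some Basic
Concepts}, 2nd ed. Springer, New York.

\bibitem[McLeish(1974)]{M74}
McLeish, D.~L. (1974). Dependent central limit theorems and invariance principles.
\textit{Ann. Probab.} \textbf{2}, 620--628.

\bibitem[Nussbaum(1996)]{N96}
Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian
white noise. \textit{Ann. Statist.} \textbf{24}, 2399--2430.

\bibitem[Ray and Schmidt-Hieber(2018)]{RSH18}
Ray, K. and Schmidt-Hieber, J. (2018). The Le Cam distance between density
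estimation, Poisson processes and Gaussian white noise.
\textit{Math. Stat. Learn.} \textbf{1}, 101--170.

\bibitem[Rei{\ss}(2008)]{R08}
Rei{\ss}, M. (2008). Asymptotic equivalence for nonparametric regression with
multivariate and random design. \textit{Ann. Statist.} \textbf{36}, 1957--1982.

\bibitem[Stone(1985)]{S85}
Stone, C.~J. (1985). Additive regression and other nonparametric models.
\textit{Ann. Statist.} \textbf{13}, 689--705.

\bibitem[Tropp(2012)]{T12}
Tropp, J.~A. (2012). User-friendly tail bounds for sums of random matrices.
\textit{Found. Comput. Math.} \textbf{12}, 389--434.

\end{thebibliography}

\end{document}
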